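\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\t{\mathfrak t}
\def\s{\mathfrak s}
\def\cc{\mathfrak c}
\def\sll{\mathfrak{sl}}
\def\GG{\mathbf G}
\def\D{\mathcal D}
\def\a{\alpha}
\def\b{\beta}
\def\vac{\mathbf 1}
\def\Aut{\operatorname{Aut}}
\def\Hom{\operatorname{Hom}}
\def\Rep{\operatorname{Rep}}
\def\Sym{\operatorname{Sym}}
\title{\bf Affine vertex operator algebras and the automorphism groups of their finite orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.} Let $\g$ be a simple Lie algebra, $k$ a positive integer, $V=L_k(\g)$ the simple affine VOA and $G$ a finite subgroup of $\Aut(V)$. Dong, Griess and Ryba proved that $\Aut(V^G)\cong N(G)/G$ when $\g=\sll_2$, $k=1$ and $G\cong Alt_4$, $Sym_4$ or $Alt_5$. We prove this for every $\g$, every $k$ and every primitive $G$. For $k\ge3$ we find all isomorphisms between the algebras $V^G$, with no hypothesis on $G$. Up to an automorphism of $V$, each one is a rotation of the Cartan currents that fixes the parafermions, or one of two dualities, attached to the subgroups $2^3<G_2$ at level 4 and $3^3<F_4$ at level 3.

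\section{Introduction}

If $G$ is a finite automorphism group of a simple VOA $V$, its normalizer $N(G)$ in $\Aut(V)$ acts on $V^G$ with kernel $G$. One would like to know whether $V^G$ has any other automorphisms. For the lattice VOA of type $A_1$, which is $L_1(\sll_2)$, it has none. The cyclic and dihedral groups are treated in [DG]. The $E$-series is treated in [DGR], using invariants of binary forms and a machine computation. In this paper we consider $V=L_k(\g)$ for all simple $\g$ and all positive integers $k$.

Theorem \ref{main1} extends the theorem of [DGR] to all ranks and levels. It says that $\Aut(V^G)\cong N(G)/G$ whenever $G$ is inner and its preimage in the simply connected group has no abelian normal subgroup outside the center. For $\sll_2$, the nontrivial groups with this property form the $E$-series.

For general $G$ the formula is false. Theorem \ref{main2} gives the complete answer for $k\ge3$: the extra automorphisms come from explicit maps, which we call rotations, and from exactly two dualities. These dualities give
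$$\Aut\big(L_4(G_2)^{2^3}\big)\cong\Aut(SL_3(2)),\qquad \Aut\big(L_3(F_4)^{3^3}\big)\cong\Aut(SL_3(3)).$$
For $\sll_2$ we settle all $k$ and all $G$. In higher rank we do not determine $\Aut(V^G)$ for arbitrary $G$ at levels 1 and 2, and we show that Theorem \ref{main2} fails at both of these levels.

Extra automorphisms have mostly been studied for cyclic orbifolds of lattice VOAs; see [Sh] and [LS]. The closest earlier work is [CDLR]. It proves $\Aut(V^G)\cong N(G)/G$ for holomorphic $V$, provided that the anomaly is nontrivial on each nontrivial abelian normal subgroup of $G$. We use its lifting criterion, and also its idea of grading a second symmetric subcategory by an abelian normal subgroup. Among the $L_k(\g)$, only $L_1(E_8)$ is holomorphic. The modules of inner affine orbifolds are described in [KT]. Rotations are a chiral form of the abelian duality of WZW models [Kr], [Ga], so the point here is not their existence but the completeness of the list. The automorphism groups of parafermion VOAs were found in [LLS], also by estimating conformal weights; they correspond to one particular toral group $G$.

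Section 2 compares two copies of $V$ that contain the same orbifold. Section 3 constructs the two dualities. The main theorems and their consequences are in Section 4. We take for granted the basic theory of affine VOAs, twisted modules and fusion categories.

\section{Twisted representations of $L_k(\g)$}

We fix the following notation.

\medskip
\noindent\begin{tabular}{lp{10.6cm}}
$V$ & The VOA $L_k(\g)$. We have $V_1=\g$ and $\Aut(V)=\Aut(\g)$.\\
$(\ ,\ )$ & The invariant form on $\g$ for which long roots have $|\a|^2=2$. It identifies a Cartan subalgebra with its dual.\\
$\Delta,\ Q,\ Q^\vee$ & The roots, the root lattice, and the coroot lattice (which is spanned by the long roots).\\
$h^\vee$ & The dual Coxeter number.\\
$W(\lambda)$ & The irreducible $V$-module of highest weight $\lambda=\sum_{i\ge0}\lambda_i\Lambda_i$.\\
$\GG$ & The simply connected group with Lie algebra $\g$.\\
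$\tilde e(x),\ e(x)$ & The element $\exp(2\pi ix)$ of $\GG$ and its image in $\Aut(\g)$, for $x\in\g$ semisimple with rational eigenvalues.\\
$\widehat H$ & The character group of a finite abelian group $H$.
\end{tabular}
\medskip

The {\em weight} of a vector is its $L(0)$-eigenvalue, and its {\em charge} is its weight for a given toral subalgebra of $\g$. A subgroup of $\Aut(\g)$ is {\em toral} if it fixes a Cartan subalgebra pointwise. We use three groups of known results.

\smallskip
(A) For finite $G$, the VOA $V^G$ is strongly rational ([R, Theorem 1.4], which builds on [M3]). Its irreducible submodules in $V$ generate a braided subcategory equivalent to $\Rep(G)$. The $V$-modules twisted by elements of $G$ form a $G$-crossed braided fusion category, whose equivariantization is the category of $V^G$-modules [Ki], [M1], [M2]. The induction functor $F(X)=V\boxtimes X$ is a tensor functor, and $\Hom_V(F(X),M)=\Hom_{V^G}(X,M)$. The group $G$ acts on $F(X)$, compatibly with its action on $V$, and the fixed space is $X$. Passing to an extension of index $n$ divides the global dimension of the module category by $n^2$ [KO].

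\smallskip
(B) Let $V_1,V_2$ be simple VOAs of CFT type with finite automorphism groups $G_1,G_2$, and let $V_1^{G_1}$ be strongly rational. An isomorphism $V_1^{G_1}\to V_2^{G_2}$ extends to an isomorphism $V_1\to V_2$ if and only if it matches the irreducible modules occurring in $V_1$ with those occurring in $V_2$ [CDLR, Theorem 4.1]. If $H\le G$, a homomorphism $V^H\to V$ that is the identity on $V^G$ is the restriction of an element of $G$ [CDLR, Proposition 3.1].

\smallskip
(C) Li's operator $\Delta$ turns a $V$-module $W$ into an $e(x)$-twisted module $W^{(x)}$ on the same space [L1], [DLM]. Take charges for a toral subalgebra containing $x$. A vector of weight $n$ and charge $\mu$ acquires weight $n'$ and charge $\mu'$, where
\begin{equation}\label{flow}
\mu'=\mu-kx,\qquad n-n'=(\mu,x)-\frac{k|x|^2}2=\frac{|\mu|^2-|\mu'|^2}{2k}.
\end{equation}
This operation is additive in commuting elements $x$. The module $V^{(x)}$ is invertible, and the irreducible $e(x)$-twisted modules are the $W(\lambda)^{(x)}\cong V^{(x)}\boxtimes W(\lambda)$. If $x\in\g^H$ and $e(x)\in H$, the operation also applies to $V^H$-modules, and it is fusion with the simple current $(V^H)^{(x)}$.

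If $x$ is a coweight, then $V^{(x)}$ is a simple current $W(k\Lambda_i)$, where the node $i$ has mark 1. It acts on highest weights by the corresponding symmetry of the affine diagram, and it is isomorphic to $V$ exactly when $x\in Q^\vee$ [L2]. There are no other simple currents, except for one when $\g=E_8$ and $k=2$ [Fu].

\medskip
Let $G,G'$ be finite subgroups of $\Aut(V)$ and $\sigma:V^G\to V^{G'}$ an isomorphism. We write $V'$ for the target copy of $V$ and $\g'$ for $V'_1$. Everything in Section 4 starts from the following theorem.

\begin{thm}\label{compare}
There are normal subgroups $H$ of $G$ and $H'$ of $G'$, of the same order, such that $\sigma$ extends to an isomorphism from $U=V^H$ onto $(V')^{H'}$, and $U$ is the only irreducible $U$-module occurring in both $V$ and $V'$. Let $F$ be induction from $U$ to $V$. Then:

\noindent(i) $F$ takes inequivalent irreducible $U$-submodules of $V'$ to inequivalent irreducible twisted $V$-modules.

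\noindent(ii) The commutator subgroups of $H$ and $H'$ are cyclic.

\noindent(iii) If $k\ge3$, then $H$ and $H'$ are abelian, and each twisted module in (i) is isomorphic to some $V^{(x)}$.
\end{thm}

Two lemmas are needed for the proof.

\begin{lem}\label{lift}
$V^{(x)}\cong V^{(x')}$ if and only if $\tilde e(x)=\tilde e(x')$.
\end{lem}

\begin{proof}
Either condition implies $e(x)=e(x')$; call this element $w$. Conjugation by the connected group with Lie algebra $\g^w$ fixes $\tilde e(x')$. It also fixes the class of $V^{(x')}$, since $\g^w$ acts on that module by zero modes. So we may assume that $x$ and $x'$ lie in one Cartan subalgebra. Both conditions then say that $x-x'\in Q^\vee$.
\end{proof}

\begin{lem}\label{tannaka}
Let $\D_0$ be a fusion subcategory of the $V$-modules, braided equivalent to $\Rep(A)$, whose objects have integral weights.

\noindent(i) If $k\ge3$ and $W(\lambda)\boxtimes W(\lambda)^*\in\D_0$, then $W(\lambda)$ is a simple current.

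\noindent(ii) For every $k$, the group $A$ is metacyclic.
\end{lem}

\begin{proof}
Let $W_\theta$ (for $k\ge2$) and $W_{\theta_s}$ be the modules whose top levels have as highest weights the highest root and the highest short root. Their lowest weights are positive and at most $h^\vee/(k+h^\vee)$, so neither module lies in $\D_0$.

By [FF], the multiplicity of $W(\nu)$ in $W(\lambda)\boxtimes W(\lambda)^*$ is the dimension of the space of charge zero vectors in the top level of $W(\nu)$ killed by all $e_i^{\lambda_i+1}$. Here $e_i$ is the Chevalley generator, and $e_0$ is a root vector for $-\theta$. Hence $W_\theta$ occurs if $\lambda$ has two nonzero labels, and $W_{\theta_s}$ occurs if $\lambda$ has a nonzero label at a short node.

(i) By Sawin's classification [Sa], for $k\ge3$ a fusion subcategory either consists of sums of simple currents or contains every $W(\nu)$ with finite part in $Q$. Thus, if $W(\lambda)$ is not a simple current, $W_\theta$ occurs in a product of copies of $W(\lambda)$ and its dual. Then $W_\theta\boxtimes W_\theta^*\in\D_0$. But this module contains $W_\theta$, since $k\ge3$.

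(ii) If all simple objects of $\D_0$ are simple currents, $A$ is cyclic or a four-group. Suppose that $W(\lambda)\in\D_0$ is not a simple current. Then $k\le2$ by (i), and $\lambda$ is a multiple of $\Lambda_i$ for a long node $i$ of mark greater than 1. So $k=2$, $\lambda=\Lambda_i$ and the mark is 2. For exceptional $\g$, the lowest weights of these modules are
$$G_2:\tfrac23;\qquad F_4:\tfrac9{11};\qquad E_6:\tfrac67,\tfrac{25}{21};\qquad E_7:\tfrac9{10},\tfrac75,\tfrac{21}{16};\qquad E_8:\tfrac{15}{16},\tfrac32.$$
None is an integer, so $\g=\mathfrak{so}_n$. The simple current $W(2\Lambda_1)$ fixes $W(\lambda)$, so it lies in $\D_0$. It corresponds to a subgroup $A_0$ of index 2 in $A$. Now $\Rep(A_0)$ embeds in the module category of $V\oplus W(2\Lambda_1)=L_1(\sll_n)$, whose simple objects form a cyclic group. So $A_0$ is cyclic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compare}]
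Inside the category of $V^G$-modules, the intersection of $\Rep(G)$ and $\Rep(G')$ is $\Rep(G/H)=\Rep(G'/H')$ for some normal subgroups $H,H'$. By (B), $\sigma$ extends to $V^H\to(V')^{H'}$, and $G/H=G'/H'$ as groups acting on $U$. Comparing global dimensions gives $|H|=|H'|$. If an irreducible $U$-module occurs in both $V$ and $V'$, its $V^G$-constituents lie in $\Rep(G/H)$, so it is $U$.

Let $X_1,X_2$ be irreducible $U$-submodules of $V'$. All constituents of $X_1\boxtimes X_2^*$ occur in $V'$, so
$$\Hom_V(F(X_1),F(X_2))=\Hom_U(X_1\boxtimes X_2^*,V)=\Hom_U(X_1\boxtimes X_2^*,U).$$
This proves (i), and $F$ identifies $\Rep(H')$ with a fusion category $\D$ of twisted modules.

Each simple object of $\D$ is twisted by one element of $H$. This element is central in $H$, because the object is $H$-stable. These elements form a subgroup $N$ which grades $\D$, and $N$ is normal in $G$. Every grading of $\Rep(H')$ is by central characters. So the untwisted part of $\D$ is $\D_0=\Rep(H'/N')$, where $N'$ is central in $H'$ and $|N'|=|N|$. Lemma \ref{tannaka} applies to $\D_0$.

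(ii) Since $H'/N'$ is metacyclic, $H'$ has a normal subgroup $B\ge N'$ such that $B/N'$ and $H'/B$ are cyclic. The group $B$ is abelian. If $v$ generates $H'/B$, then $[H',H']$ is the image of the endomorphism $u\mapsto[u,v]$ of $B$. This endomorphism kills $N'$, so its image is cyclic. The same holds for $H$, by symmetry.

(iii) Let $Y\in\D$ be simple and $w$-twisted. Then $Y\boxtimes Y^*$ lies in $\D_0$, so it is a sum of simple currents. For an irreducible $V$-module $W$ with $w$-conjugate ${}^wW$, the crossed braiding gives $W\boxtimes Y\cong Y\boxtimes W\cong{}^wW\boxtimes Y$. Hence ${}^wW$ is the product of $W$ with a simple current.

Suppose that $w$ is outer. Take $W=W((k-1)\Lambda_0+\Lambda_i)$, where $i$ is a node of mark 1 moved by $w$. Since $k-1>1$, the simple current must fix the node 0, so it is trivial. This contradicts ${}^wW\not\cong W$.

Thus $w$ is inner and $Y\cong V^{(x)}\boxtimes W(\lambda)$. Since $W(\lambda)^*\boxtimes W(\lambda)\cong Y^*\boxtimes Y\in\D_0$, the module $W(\lambda)$ is a simple current. After adding a coweight to $x$, we have $Y\cong V^{(x)}$. All simple objects of $\D$ are therefore invertible, so $H'$ is abelian. By symmetry, so is $H$.
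\end{proof}

When $H$ and $H'$ are abelian, we write the eigenspace decompositions as
$$V=\bigoplus_{a\in\widehat H}X_a,\qquad V'=\bigoplus_{b\in\widehat{H'}}X'_b,$$
and we put $\g_a=\g\cap X_a$ and $\g'_b=\g'\cap X'_b$. Fix any Cartan subalgebra $\t$ of the reductive Lie algebra $U_1=\g^H=(\g')^{H'}$. The forms of $\g$ and $\g'$ agree on $\t$, as do the real forms of $\t$ spanned by the charges.

A {\em long $\sll_p$} in $\g$ is the subalgebra belonging to a system of long roots of type $A_{p-1}$. It is determined by any one of its Cartan subalgebras, because the $2$-eigenspace of a long root acting on $\g$ is a line.

For $p$ prime, a finite abelian subgroup of $PGL_p(\C)$ is either toral or conjugate to the {\em Pauli group} $p^2$, generated by the clock and shift matrices. The Pauli group acts on $\sll_p$ as the sum of its nontrivial characters. Its lifts commute on $\Sym^k\C^p$ only if $p\mid k$. If $(p,k)=(2,4)$ or $(3,3)$, each nonidentity element has trace 1 on $\Sym^k\C^p$, so this module is the regular module plus a trivial one.

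\begin{prop}\label{types}
Let $k\ge3$, $b\ne1$ and $\g'_b\neq0$. Then $F(X'_b)\cong V^{(x)}$, where one of the following holds.

\noindent(a) $0\ne x\in\t$. For a Cartan subalgebra of $\g$ containing $\t$, all roots $\b$ satisfy $(\b,x)\le1$, and those with $(\b,x)=1$ lie in $\t$.

\noindent(b) $(p,k)=(2,4)$ or $(3,3)$, and $x$ is a minuscule coweight of an $H$-stable long $\sll_p$, denoted $\s_b$. This subalgebra is an ideal of $\g^{e(x)}$, and $H$ acts on it as the Pauli group. Moreover, $\dim\g'_b\le2$ and $\t$ acts as zero on $\g'_b$.
\end{prop}

\begin{proof}
Choose $x$ of least length in its class modulo $Q^\vee$. Then $(\b,x)\le1$ for all roots $\b$, and $x\neq0$ by Theorem \ref{compare}(i). The space $V$ is spanned by monomials $y_1(-m_1)\cdots y_n(-m_n)\vac$, where $m_i\ge1$ and $y_i\in\g$ has charge $\b_i\in\Delta\cup\{0\}$. In $V^{(x)}$, such a monomial has weight
\begin{equation}\label{energy}
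\frac{k|x|^2}2+\sum_i\big(m_i-(\b_i,x)\big),
\end{equation}
and every term is nonnegative. Since the weight 1 occurs, $|x|^2\le2/k\le2/3$.

Let $\Delta_1$ be the set of roots with $(\b,x)=1$. They are long, since $|x|^2<1$. If there are $r$ of them, their sum has squared length at most $r(r+1)$, so $|x|^2\ge r/(r+1)$. There are thus three possibilities:

$\Delta_1=\emptyset$; or $\Delta_1=\{\a\}$ and $k\le4$; or $\Delta_1=\{\a,\b\}$, $k=3$, $(\a,\b)=1$ and $x=(\a+\b)/3$.

\noindent The root vectors for $\pm\Delta_1$ generate a subalgebra $\s$, which is $0$ or a long $\sll_p$ with $p=r+1$. The reflection in a root orthogonal to $x$ permutes $\Delta_1$, so this root belongs to $\s$ or is orthogonal to $\Delta_1$. Hence $\g^{e(x)}=\s\oplus\cc$ is a sum of ideals. We have $x=x_\s+y$, where $y$ is central in $\cc$, and $x_\s$ is a minuscule coweight of $\s$ if $\s\ne0$.

By (\ref{energy}), the top level $T$ of $V^{(x)}$ is generated under the zero modes of $\s$ by $\vac$, which is an extremal vector of charge $-kx$. So $T\cong\Sym^k\C^{r+1}$, and $\cc$ acts on it by the character $-k(y,\cdot)$.

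The abelian group $H$ acts on $T$, compatibly with its action on $\g^{e(x)}$. Therefore it preserves $\s$ and $\cc$ and fixes $y$. It also preserves the class of the $\s$-module $T$, so it acts on $\s$ by inner automorphisms. In particular $y\in\t$ and $\t=(\t\cap\s)\oplus(\t\cap\cc)$.

If the action of $H$ on $\s$ is toral, $\t\cap\s$ is a Cartan subalgebra of $\s$, and we conjugate $x_\s$ into it. This does not change $\tilde e(x)$, so we obtain (a). Otherwise $H$ acts as the Pauli group. Its elements commute on $T$, so $p\mid k$. Then $(p,k)=(2,4)$ or $(3,3)$, and $|x_\s|^2=2/k$. Hence $y=0$, and $T$ is the weight one space. Since $\g'_b$ is an $H$-eigenspace of $T$ and $\t\subset\cc$, we obtain (b).
\end{proof}

We finish this section with the decomposition of $V$ under a Cartan subalgebra $\h$:
$$V=\bigoplus_{\mu\in Q}V(\mu),\qquad V(\mu)=K(\mu)\otimes M(\mu).$$
Here $M(\mu)$ is the Fock module of charge $\mu$ and $K=K(0)$ is the parafermion VOA. The $K(\mu)$ are simple currents, and $K(\mu)\cong K(\nu)$ if and only if $\mu-\nu\in kQ^\vee$ [ADJR]. A simple extension by a given abelian group of simple currents is unique up to isomorphism, since two such structures differ by a symmetric 2-cocycle with values in $\C^\times$ [DM1, Section 5]. The isomorphism is unique up to a character of the group.

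\section{The Jordan subgroups of $G_2$ and $F_4$}

In this section $(\g,k,p)$ is $(G_2,4,2)$ or $(F_4,3,3)$, so that $\Aut(V)=\GG$. There is exactly one conjugacy class of nontoral elementary abelian $p$-subgroups $J$ in $\GG$, the {\em Jordan subgroups}. They satisfy $|J|=p^3$, $N(J)/J\cong SL_3(p)$ with its natural action, and $\g^J=0$; see [Al] and [G1].

It follows that every nontrivial character of $J$ occurs in $\g$ with multiplicity 2. For $1\ne w\in J$, the algebra $\g^w$ has dimension $2(p^2-1)$, so it has type $A_{p-1}A_{p-1}$. Thus $w=e(x)$ for a minuscule coweight $x$ of a long ideal $\s_w\cong\sll_p$ of $\g^w$. The group $J$ acts on $\s_w$ as the Pauli group.

Put $U=V^J$. The module $M_w=V^{(x)}$ is the only invertible $w$-twisted module. Its top level is $\Sym^k\C^p$ and has weight one. Since $p\mid k$, the projective action of $J$ is linear on the top level, and hence on $M_w$. The eigenspaces are simple currents for $U$. Exactly one of them, which we call $Y_w$, has a weight one space of dimension 2. Set $Y_1=U$.

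\begin{thm}\label{duality}
There is an automorphism $\delta$ of $U$ such that the pullback of the $U$-module $V$ along $\delta$ is $\bigoplus_{w\in J}Y_w$.
\end{thm}

\begin{lem}\label{group}
$Y_w\boxtimes Y_{w'}\cong Y_{ww'}$ for all $w,w'\in J$.
\end{lem}

\begin{proof}
The simple current $Y_w\boxtimes Y_{w'}\boxtimes Y_{ww'}^*$ induces to $V$, so it corresponds to a character $f(w,w')$ of $J$. The function $f$ is symmetric and $SL_3(p)$-equivariant. The stabilizer of a vector in $SL_3(p)$ fixes no nontrivial character, so $f(w,w')=1$ if $\langle w,w'\rangle$ is cyclic.

Let $w,w'$ be independent. Invariance under their pointwise stabilizer shows that $f(w,w')$ is trivial on $\langle w,w'\rangle$. An element of $SL_3(p)$ exchanging $w$ and $w'$ inverts every such character. So $f(w,w')^2=1$, which settles the case $p=3$.

Let $p=2$. In a suitable maximal torus, $w=e(\a/2)$ and $w'=e(\b/2)$, where $\a,\b$ are long roots with $(\a,\b)=-1$. For $\gamma\in\{\a,\b,\a+\b\}$, put $u_\gamma=e_\gamma(-1)^2\vac$. In $V^{(\gamma/2)}$ this vector spans the charge zero part of the top level $\Sym^4\C^2$. That part is fixed by the Pauli group, so $u_\gamma\in Y_{e(\gamma/2)}$. In $V$, the weight two coefficient of $Y(u_\a,z)u_\b=e_\a(z)^2u_\b$ is
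\begin{equation}\label{three}
e_\a(0)^2e_\b(-1)^2\vac=2\,[e_\a,e_\b](-1)^2\vac,
\end{equation}
because $e_\a(m)u_\b=0$ for $m>0$. This is a nonzero multiple of $u_{\a+\b}$.

Put $Z=V^{\langle w,w'\rangle}=\bigoplus_{\mu\in2Q}V(\mu)$. There is a nonzero intertwining operator $Z^{(\a/2)}\times Z^{(\b/2)}\to Z^{((\a+\b)/2)}$ of irreducible $Z$-modules. Its restriction to the charge zero parts $K(2\gamma)\otimes M(0)$ is nonzero. Since the $K(\mu)$ are simple currents, this restriction involves the same intertwining operator $K(2\a)\times K(2\b)\to K(2\a+2\b)$ as the vertex operator of $V$, up to a scalar.

By (\ref{three}), $u_{\a+\b}$ is therefore a coefficient of the product of $u_\a$ and $u_\b$. So the image of the irreducible module $Y_w\boxtimes Y_{w'}$ contains $u_{\a+\b}$, and it equals $Y_{ww'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{duality}]
Every irreducible $U$-module other than $U$ has positive weights, by the description of the twisted modules in (C). The $Y_w$ form a group of simple currents of integral weight. Hence $V'=\bigoplus Y_w$ is a strongly rational VOA [EMS]. Its central charge and effective central charge are both $7$ for $p=2$, and both $13$ for $p=3$. Also $\dim V'_1=2(p^3-1)=\dim\g$. By [DM1], $V'_1$ is reductive and its rank is at most the effective central charge. So it is not abelian.

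The group $\widehat J$ acts on $V'$, and by (B) every element of $N(J)/J$ lifts to $V'$. An ideal of $V'_1$ that is stable under $\Aut(V')$ is therefore $J$-graded, with components of equal dimension in all nontrivial degrees. So each isotypic component of $[V'_1,V'_1]$ has dimension 7 or 14 if $p=2$, and 26 or 52 if $p=3$. The only simple Lie algebra with dimension dividing 14 is $G_2$, and the only one with dimension dividing 52 is $F_4$. Thus $V'_1\cong\g$. By [DM2], it generates a copy of $L_{k'}(\g)$ for a positive integer $k'$.

We claim that $N(J)$ is irreducible on $\g$. Let $1\ne a\in\widehat J$. Each of the $p+1$ subgroups $\langle w\rangle$ of order $p$ in $\ker a$ gives a line $\s_w\cap\g_a$ in the plane $\g_a$. This line and its complex conjugate in the Cartan subalgebra $\g^{\ker a}$ span a Cartan subalgebra of $\s_w$, so the $p+1$ lines are distinct. The stabilizer of $a$ permutes them as the nonabelian group $PSL_2(p)$, so it is irreducible on $\g_a$. The claim follows.

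Since $V_2\cong\g\oplus\Sym^2\g$, the $N(J)$-invariants of $V_2$ are spanned by the conformal vector $\omega$. The Sugawara vector of $V'_1$ is fixed by $\Aut(V')$, so it is such an invariant, and it equals $\omega$. Comparing central charges gives $k'=k$. The module categories of $V'$ and $V$ have the same global dimension, so $V'=L_k(\g)$.

Finally, $\widehat J$ has no fixed vectors in $V'_1$, so it is a Jordan subgroup of $\Aut(V')$. Choose an isomorphism $V'\to V$ carrying $\widehat J$ to $J$, and let $\delta$ be its restriction to $U$.
\end{proof}

\section{Automorphisms of $L_k(\g)^G$}

Call a finite group $G$ of inner automorphisms of $\g$ {\em primitive} if no nontrivial normal subgroup of $G$ has abelian preimage in $\GG$. This includes the images of all primitive finite linear groups when $\g=\sll_n$. For $\sll_2$ the nontrivial primitive groups are $Alt_4$, $Sym_4$ and $Alt_5$.

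\begin{thm}\label{main1}
Let $\g$ be any simple Lie algebra and $k\ge1$. Suppose that $G$ and $G'$ are primitive, or that $G'$ has no nontrivial abelian normal subgroup. Then every isomorphism $V^G\to V^{G'}$ extends to an automorphism of $V$. In particular,
$$\Aut(V^G)\cong N(G)/G$$
if $G$ is primitive or has no nontrivial abelian normal subgroup.
\end{thm}

Let $H$ be a finite toral group fixing the Cartan subalgebra $\h$. Then $V^H$ is $V[L]=\bigoplus_{\mu\in L}V(\mu)$ for a sublattice $L$ of finite index in $Q$. A {\em rotation} is an embedding $r:V[L]\to V$ that is the identity on $K$ and maps $\h$ to itself. Lemma \ref{rot} below lists all rotations.

\begin{thm}\label{main2}
Let $k\ge3$, and let $G,G'$ be any finite subgroups of $\Aut(V)$. Every isomorphism $V^G\to V^{G'}$ is the restriction of $\varphi\circ r$, where $\varphi\in\Aut(V)$ and $r:V^H\to V$ is defined for an abelian normal subgroup $H$ of $G$. One of the following holds.

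\noindent(i) $H$ is toral and $r$ is a rotation. One may use any Cartan subalgebra fixed by $H$.

\noindent(ii) $(\g,k)=(G_2,4)$ or $(F_4,3)$, $H$ is a Jordan subgroup, and $r=\delta$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main1}]
We use Theorem \ref{compare} and the notation of its proof, and show that $H'=1$. The group $[H',H']$ is cyclic and normal in $G'$. A cyclic inner subgroup has abelian preimage in $\GG$, so $H'$ is abelian under either hypothesis. This finishes the second case.

Let $G$ and $G'$ be primitive. Each $F(X'_b)$ is invertible and is twisted by an inner automorphism. If $\g\ne E_8$, it is therefore some $V^{(x)}$. It is $H$-stable, so $H$ centralizes $\tilde e(x)$ by Lemma \ref{lift}. Hence $N$ has abelian preimage in $\GG$. This is also true for $E_8$, where $\GG$ has trivial center. So $N=1$.

The $F(X'_b)$ are now untwisted modules, and their classes are fixed by inner automorphisms. By Theorem \ref{compare}(i), $G/H=G'/H'$ fixes the class of every $X'_b$. Thus $H'$ is central in $G'$. Each cyclic subgroup of $H'$ is then normal in $G'$, and hence trivial.
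\end{proof}

\begin{lem}\label{rot}
An isometry $\rho$ of $\h$ is induced by a rotation of $V[L]$ if and only if
\begin{equation}\label{cong}
\rho\mu\equiv\mu\pmod{kQ^\vee}\qquad\text{for all }\mu\in L.
\end{equation}
The rotation has image $V[\rho L]$ and is unique up to an element of the torus $\exp\h$. If $k\ge3$ and $\rho\ne1$, it does not extend to $V$.
\end{lem}

\begin{proof}
The automorphism $1\otimes\rho$ of $K\otimes M(0)$ carries the module $K(\mu)\otimes M(\mu)$ to $K(\mu)\otimes M(\rho\mu)$. This module occurs in $V$ exactly when $\rho\mu\equiv\mu$. Existence and uniqueness now follow from the uniqueness of simple current extensions. If the rotation extends to $V$, then (\ref{cong}) holds for every root $\a$. Since $|\rho\a-\a|^2\le8<2k^2$, we get $\rho=1$.
\end{proof}

Until the end of the proof of Theorem \ref{main2}, we assume $k\ge3$ and keep the notation of Proposition \ref{types}. Charges are taken with respect to $\t$. The charges of $\g$ and $\g'$ are projections of roots or zero, so they have squared length at most 2.

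\begin{lem}\label{inner}
Let $\mu_1,\mu_2$ be charges of $\g_{a_1},\g_{a_2}$ with $|(\mu_1,\mu_2)|>1$. Then $(a_2,\mu_2)$ is $(a_1,\mu_1)$ or $(a_1^{-1},-\mu_1)$. The same is true for $\g'$.
\end{lem}

\begin{proof}
We may assume $|\mu_1|^2>1$. Choose $u\in\g_{a_1}$ of charge $\mu_1$ and $v\in\g_{a_1^{-1}}$ of charge $-\mu_1$ with $(u,v)=1$. Then $[u,v]$ lies in $\g^H$ and commutes with $\t$, so $[u,v]=\mu_1\in\t$. The resulting $\sll_2$ has Dynkin index $2/|\mu_1|^2$, which is a positive integer. So $|\mu_1|^2=2$, and $\mu_1$ is a long root of $\g$ lying in $\t$. All roots other than $\pm\mu_1$ have inner product $0$ or $\pm1$ with it. Hence $\mu_2=\pm\mu_1$, and these two charge spaces of $\g$ are lines.
\end{proof}

\begin{lem}\label{depth}
If $\mu'\ne0$ is a charge of $\g'_b$, there is $x\in\t$ with $F(X'_b)\cong V^{(x)}$ and $|\mu'+kx|=|\mu'|$.
\end{lem}

\begin{proof}
If $b=1$, take $x=0$. Otherwise we are in case (a) of Proposition \ref{types}.

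Suppose first that $k=3$ and $x=(\a+\b)/3$ for long roots with $(\a,\b)=1$. Then $\a,\b\in\t$, and the weight one space of $V^{(x)}$ is $\Sym^3\C^3$. Its charges have squared length 6, 2 or 0, so $|\mu'|^2=2$. The extremal charges are $-3x'$ for $x'\in\{x,x-\a,x-\b\}$. One of them differs from $\mu'$ by a root, and we replace $x$ by that $x'$.

Now exclude this case. A nonzero vector of $\g'_b$ of charge $\mu'$ corresponds to a vector $v\in V_n$ of charge $\mu=\mu'+kx$, where $|\mu|^2-|\mu'|^2=2k(n-1)$. If $n=1$ we are done, and $n=0$ would give $|\mu'|^2=2k$. So let $n\ge2$.

Write $v$ as a sum of monomials for which (\ref{energy}) equals 1. Since $x\ne0$, every factor is of the form $e_\b(-1)$ with $(\b,x)>0$. If $e_\a(-1)$ and $e_\b(-1)$ are two factors of one monomial, then
\begin{equation}\label{pair}
1\ \ge\ \frac{k|x|^2}2+2-(\a+\b,x)\ \ge\ 2-\frac{|\a+\b|^2}{2k}.
\end{equation}
So $|\a+\b|^2\ge6$, and both roots are long. If $\a\ne\b$, equality holds throughout and we are in the excluded case. Thus the monomial is $e_\a(-1)^n\vac$.

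Any other root $\b$ with $(\b,x)\ge(\a,x)$ would also satisfy (\ref{pair}). So $\a$ is the unique root with the largest value on $x$, and $v$ is a multiple of $e_\a(-1)^n\vac$. The root spaces of $\pm\a$ are eigenspaces of $x$, so they are $H$-stable. Their bracket is $H$-fixed, and therefore $\a\in\t$.

It follows that $\mu=n\a$ and $|\mu'|^2=2+2(n-1)(n+1-k)$. As $0<|\mu'|^2\le2$, we get $n=k-1$ and $|\mu'|^2=2$. Now replace $x$ by $x-\a$. This changes $\mu$ to $-\a$.
\end{proof}

\begin{prop}\label{toral}
If $\t\ne0$, then $\t$ is a Cartan subalgebra of $\g$, and $\sigma:V^H\to V'$ is a rotation followed by an isomorphism $V\to V'$.
\end{prop}

\begin{proof}
Let $\Pi$ be the set of quadruples $\pi=(a,\mu;b,\mu')$ with the following properties: $\mu$ is a charge of $X_a$; the element $x=(\mu-\mu')/k$ of $\t$ has $e(x)\in H$; and $X'_b\cong X_a^{(x)}$. By (C), and because $V$ is simple and self-dual, $\Pi$ is a group. We write it additively.

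For $\pi\in\Pi$, the isomorphism identifies the charge $\mu$ part of $X_a$ with the charge $\mu'$ part of $X'_b$. It lowers weights by
$$d(\pi)=\frac{|\mu|^2-|\mu'|^2}{2k},$$
which is therefore an integer. For each $b$ and each nonzero charge $\mu'$ of $\g'_b$, Lemma \ref{depth} lets us choose $\pi\in\Pi$ with $d(\pi)=0$. For this choice, $\mu$ is a charge of $\g_a$.

Let $\pi_1,\pi_2$ be two chosen elements, and put $\epsilon=(\mu_1,\mu_2)-(\mu_1',\mu_2')$. We claim that $\epsilon=0$. We have $d(\pi_1\pm\pi_2)=\pm\epsilon/k$. So if $\epsilon\ne0$, then $|\epsilon|\ge3$, and one of the two inner products exceeds 1 in absolute value.

Suppose that it is $(\mu_1,\mu_2)$. By Lemma \ref{inner}, one of $\pi_1\pm\pi_2$ has the form $(1,0;b,\nu)$. Its value of $d$ is the nonzero integer $-|\nu|^2/2k$. Since $|\nu|^2\le8$, this value is $-1$. The vacuum of $V$ then corresponds to a vector of $\g'$ whose charge has squared length $2k>2$, which is impossible. The other case is the same, with $V$ and $V'$ exchanged. This proves the claim.

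The charges of $\g'$ span $\t$. So there is an isometry $\rho$ of $\t$ with $\mu=\rho\mu'$ for all chosen elements. The vectors of nonzero charge generate a nonzero ideal of $\g'$, so they generate $\g'$ and $V'$. Hence, for every $b$ and every charge $\mu'$ of $X'_b$, there is $a$ with $(a,\rho\mu';b,\mu')\in\Pi$.

Taking $\mu'=0$ gives $X'_b\cong X_a$, so $b=1$. Thus the charge zero part of $V'$ lies in $U$, and $\t$ is its own centralizer in $\g'$. It is therefore a Cartan subalgebra of $\g'$, and also of $\g$, which has the same rank. So $H$ is toral, and the charge zero parts of $V$, $U$ and $V'$ all equal $K\otimes M(0)$.

For general $\mu'$ we get $V'(\mu')\cong K(\rho\mu')\otimes M(\mu')$. The map $\rho$ takes the roots of $\g'$ injectively, hence bijectively, to the roots of $\g$. By uniqueness of simple current extensions, $1\otimes\rho$ extends to an isomorphism $\psi:V'\to V$. Then $\psi\circ\sigma$ is a rotation.
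\end{proof}

\begin{prop}\label{jordan}
If $\t=0$, then $(\g,k)=(G_2,4)$ or $(F_4,3)$, the group $H$ is a Jordan subgroup, and $V'\cong\bigoplus_{w\in H}Y_w$ as $U$-modules.
\end{prop}

\begin{proof}
Here $U_1=0$, and every $b$ with $\g'_b\ne0$ is in case (b) of Proposition \ref{types}. Exchanging $V$ and $V'$, we also see that $\dim\g_a\le2$ for all $a$. Let $\Sigma$ be the set of subalgebras $\s_b$. The element $\tilde e(x)$ is one of the $p-1$ nontrivial central elements of the corresponding $SL_p$, and it determines $b$. Hence
\begin{equation}\label{count1}
\dim\g=\dim\g'\le2(p-1)|\Sigma|.
\end{equation}

For a subgroup $C$ of order $p$ in $\widehat H$, put $\g_C=\bigoplus_{a\in C}\g_a$. This is the fixed subalgebra of a subgroup of $H$, so it is reductive in $\g$. It has an automorphism without nonzero fixed vectors, so it is toral. Its dimension is at most $2(p-1)$ and is divisible by $p-1$. The long roots of $\g$ lying in $\g_C$ form a simply laced root system $R_C$.

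Each $\s\in\Sigma$ is the direct sum of $p+1$ Cartan subalgebras of the form $\s\cap\g_C$. Each of these is spanned by an $H$-stable subsystem of $R_C$ of type $A_{p-1}$. Such a subsystem is generated by the $H$-orbit of any one of its roots, so different $\s$ give disjoint subsystems.

A simply laced root system of rank at most 2 has at most 6 roots. One of rank at most 4 has at most 24, with equality only for $D_4$. So the number $n_C$ of $\s\in\Sigma$ meeting $\g_C$ satisfies
\begin{equation}\label{count2}
n_C\le\frac{p+1}{2(p-1)}\dim\g_C.
\end{equation}
If $\g_C\neq0$, equality requires that $\dim\g_C=2(p-1)$, that $R_C$ has type $A_2$ (for $p=2$) or $D_4$ (for $p=3$), and that $R_C$ is the union of the $p+1$ subsystems.

Since $\sum_Cn_C=(p+1)|\Sigma|$, equality holds in (\ref{count1}) and in every instance of (\ref{count2}), and $\g=\bigoplus_C\g_C$. In particular, $H$ is an elementary abelian $p$-group and every nonzero $\g'_b$ has dimension 2. Let $P_\s$ be the orthogonal projection of $\g$ onto $\s$. The systems $R_C$ are irreducible, so $\sum_\s P_\s$ is a scalar on each $\g_C$. Taking traces gives
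\begin{equation}\label{frame}
\sum_{\s\in\Sigma}P_\s=\frac{p+1}2.
\end{equation}

Fix $\s_0\in\Sigma$ and the corresponding element $w=e(x)$ of $H$. We compute the codimension $m$ of $\g^w$ in two ways.

As an $\s_0$-module, $\g$ is the sum of $\s_0$, the centralizer $\cc$, and $m/p$ irreducible modules of dimension $p$. For a root $\a$ of $\s_0$, the trace of $(\operatorname{ad}\a)^2$ is therefore $4h^\vee=4p+2m/p$. So $m=2p(h^\vee-p)$.

Next, let $\s\ne\s_0$ be in $\Sigma$. Suppose that $\s$ and $\s_0$ meet a common $\g_C$. No root of $R_C$ is orthogonal to $\s_0\cap\g_C$, so $w$ acts nontrivially on $\s$. There is only one such $C$, since otherwise $H$ would have the same kernel on $\s$ and $\s_0$. Hence there are $p(p+1)$ such $\s$, and $\s^w$ has codimension $p^2-p$ in each.

Any other $\s$ is orthogonal to $\s_0$. Then $\s^w\subset\cc$, so $\s_0$ centralizes a Cartan subalgebra of $\s$. It therefore normalizes, and hence centralizes, each root line of $\s$. So $w$ is trivial on $\s$.

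Taking the trace of (\ref{frame}) on the orthogonal complement of $\g^w$ gives $(p+1)m/2=p(p+1)(p^2-p)$. Comparing the two values of $m$, we find
$$h^\vee=p^2.$$
For $p=2$ the candidates are $A_3$, $C_3$ and $G_2$, and only $G_2$ has even dimension. For $p=3$ they are $A_8$, $B_5$, $C_8$ and $F_4$. The long roots must contain $D_4$ and the dimension must be divisible by 4, which leaves $F_4$.

Since $\g^H=0$, the group $H$ is a Jordan subgroup. There are $\frac12\dim\g=p^3-1$ characters $b$ with $\dim\g'_b=2$. By Theorem \ref{compare}(i), the corresponding $X'_b$ are the $Y_w$ with $w\ne1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Take $H$ as in Theorem \ref{compare}, and let $\t$ be any Cartan subalgebra of $\g^H$. If $\t\ne0$, Proposition \ref{toral} gives (i). If $\t=0$, Proposition \ref{jordan} and Theorem \ref{duality} show that the pullbacks of $V$ along $\sigma$ and $\delta$ are isomorphic. By (B), $\sigma\delta^{-1}$ extends to an automorphism of $V$, which gives (ii).
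\end{proof}

\begin{cor}\label{cor}
Let $k\ge3$.

\noindent(i) Suppose that every normal toral subgroup of $G$ has exponent less than $k/2$. If $(\g,k)=(G_2,4)$ or $(F_4,3)$, suppose also that no Jordan subgroup is normal in $G$. Then $\Aut(V^G)\cong N(G)/G$.

\noindent(ii) Let $G$ be toral and $V^G=V[L]$. Then $\Aut(V^G)$ is generated by the inner automorphisms coming from $\g^G$ and the stabilizer of $\h$. This stabilizer has the torus $\Hom(L,\C^\times)$ as a normal subgroup, with quotient
$$\{(w,u)\in\Aut(\Delta)\times O(L)\mid u\mu\equiv w\mu\ \ (\mathrm{mod}\ kQ^\vee)\text{ for all }\mu\in L\}.$$

\noindent(iii) For $(\g,k,p)$ and $J$ as in Section 3, $\Aut(V^J)\cong\Aut(SL_3(p))$. It contains $N(J)/J$ with index 2.
\end{cor}

\begin{proof}
(i) If a toral subgroup $H$ has exponent $n<k/2$, its lattice $L$ contains $n\a$ for all roots $\a$. Since $|\rho(n\a)-n\a|^2\le8n^2<2k^2$, condition (\ref{cong}) forces $\rho=1$.

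(ii) The first statement follows from the conjugacy of Cartan subalgebras of $\g^G$. An automorphism preserving $\h$ is $\varphi\circ r$, where $\varphi$ preserves $\h$. Let $w$ be the action of $\varphi$ on $\h$ and put $u=w\rho$. By Lemma \ref{rot}, the pair $(w,u)$ is well defined, determines the automorphism up to the torus, and is subject only to the stated condition.

(iii) Let $H<J$ be toral, and choose a subgroup $A\ge H$ of index $p$ in $J$. Then $\h=\g^A$ is a Cartan subalgebra. An element $w\in J\setminus A$ acts on it with order $p$ and without nonzero fixed vectors. Since $w$ centralizes $H$, the lattice $L$ of $H$ contains $(1-w)\a$ for all short roots $\a$. These vectors span $\h$ and have squared length $8/3$ (for $p=2$) or $3$ (for $p=3$), which is less than $k^2/2$. So again $\rho=1$, and the index is 2.

The element $\delta$ exchanges the two groups of simple currents $\widehat J$ and $\{Y_w\}\cong J$. These are inequivalent $SL_3(p)$-modules, so $\delta$ induces an outer automorphism of the simple group $SL_3(p)$. The outer automorphism group of $SL_3(p)$ has order 2, and (iii) follows.
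\end{proof}

\begin{cor}\label{rankone}
Let $\g=\sll_2$, $k\ge1$, and let $G$ be any finite subgroup of $PSL(2,\C)$. Then $\Aut(V^G)\cong N(G)/G$, unless $k\ge3$ and $G$ is cyclic of order $n$ or dihedral of order $2n$, with $k\mid2n$. In that case $N(G)/G$ has index 2, except that the index is 4 when $k=4$ and $G$ is a four-group.
\end{cor}

\begin{proof}
Let $k\le2$, and use the notation of the proof of Theorem \ref{compare}. The only irreducible $V$-module of integral weight is $V$, so $N'=H'$ and $N=H$. As in the proof of Theorem \ref{main1}, $H$ has abelian preimage, so it is cyclic. If $H\ne1$, then $U_1=\h$. A root vector of $\g'$ of charge $\a$ lies in some $V^{(x)}$ with $x\in\h$ and $e(x)\ne1$. By (\ref{flow}), $\a+kx=m\a$ for an integer $m$ with $k\mid m^2-1$. Then $k\mid m-1$, so $x\in Q^\vee$, a contradiction.

Let $k\ge3$. A rotation with $\rho=-1$ exists for a cyclic group of order $m$ exactly when $k\mid2m$. The groups $G$ with such a normal subgroup are those listed. By Lemma \ref{rot}, each eligible Cartan subalgebra gives at most one nontrivial coset of $N(G)/G$. There is one such subalgebra, or three if $G$ is a four-group.

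Each of them does give a coset. Take $H$ cyclic of order $n$, so that $r$ is an automorphism of $V^H$. If $G=\langle H,\tau\rangle$ is dihedral, $r\tau r^{-1}$ agrees with $\tau$ on $K\otimes M(0)$, so it differs from $\tau$ by an element of the torus. Hence $r$ can be adjusted by the torus to commute with $\tau$. Its restriction to $V^G$ does not extend to $V$, by (B) and Lemma \ref{rot}. For the four-group, the three cosets are distinct, since they give three different subgroups $H$ in Theorem \ref{compare}.
\end{proof}

\begin{rem}{\rm
The formula $\Aut(V^G)\cong N(G)/G$ fails for some $G$ for every $\g$ and every $k\ge3$: take $L=kQ^\vee$ and $\rho=-1$. It can fail even when $G$ is irreducible on $\g$. Indeed, $\delta$ normalizes $N(J)/J$, so it restricts to $V^{N(J)}$, and by (B) this restriction does not extend to $V$.}
\end{rem}

\begin{rem}{\rm
The bound $k\ge3$ in Theorem \ref{main2} is sharp. At each of the levels 1 and 2, we give a nontoral group $H$ and an automorphism of $V^H$ that extends to no larger $V^{H_1}$.

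For $k=1$ and $\g=E_8$, the algebra $V_{\sqrt2E_8}^+$ is $V^H$ with $H\cong2^5$ nontoral. Its automorphism group is the full orthogonal group of the quadratic space formed by its $2^{10}$ irreducible modules [G2], [Sh]. So some automorphism moves $\widehat H$ to a complementary subspace.

For $k=2$ and $\g=\mathfrak{so}_n$ with $n\ge7$, we have $V=V_A^+$, where $A=A_{n-1}\subset\Z^n$. Take the orthogonal vectors
$$v_1=e_1+e_2-e_3-e_4,\qquad v_2=e_1-e_2+e_5-e_6,\qquad v_3=e_1+e_3-e_5-e_7,$$
and let $L=\{\mu\in A\mid(\mu,v_i)\in2\Z\text{ for all }i\}$. Then $V_L^+=V^H$, where $H\cong2^3$ and $\g^H=\mathfrak{so}_{n-7}$, so $H$ is nontoral. The product $\rho$ of the reflections in the $v_i$ preserves $L$, and $A\cap\rho A=L$. A lift of $\rho$ to $V_L^+$ has the required property.

The classification of all such automorphisms at levels 1 and 2 remains open.}
\end{rem}

\end{document}
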